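# Unitarity Bounds on the Mass Scale behind the $b\to s\ell\ell$ Anomalies in the SESM and Its Extensions with Any Number of Mediators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Simple Extension of the Standard Model (SESM) generates $b\to s\ell\ell$ transitions through box diagrams. Its unitarity constraints were obtained one coupling at a time, and mass limits of that kind grow without bound when mediators are added. We derive a limit for any number of complex scalars and Dirac fermions with a conserved dark number, in any gauge representations and with any mixing. A box contribution $|\Delta C_9-\Delta C_{10}|=1$, common to electrons and muons, requires a new particle below 9.9 TeV and a charged or colored one below 17.1 TeV. An explicit model obeys unitarity in every partial wave and reaches 7.6 TeV, so the first limit is optimal within 30%. If right-handed lepton currents and arbitrary $Z$ penguins are allowed, a unit shift of $C_9$ alone requires a new particle below 13.0 TeV. For the SESM itself we find the exact Yukawa unitarity region, which excludes seven of the ten published benchmark points.

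## I. Introduction

The Standard Model (SM) describes collider data well, but it has no dark matter candidate, and several tensions have suggested new physics near the TeV scale. Some of them have faded. The ratios $R_{K^{(*)}}$ [1], the muon $g-2$ [2] and the CMS value of the $W$ mass [3] agree with the SM. The tension in $b\to s\ell\ell$ rates and angular distributions remains. It corresponds to a shift $\Delta C_9\approx-1$ shared by electrons and muons [4], although a hadronic origin is possible [5].

If the shift is due to new particles, one would like to know how heavy they can be. Li, Pei, Yin and Zhu [6] asked this in the SESM of Ref. [7]. They bounded each Yukawa coupling separately, and estimated maximal masses $M_{Q'}=17.5$ TeV and $M_{L'}=2.4$ TeV from one choice of large couplings.

The closest other work is the following. Di Luzio and Nardecchia [8] found that the effective operator violates unitarity near 80 TeV, and they bounded the masses of single tree-level mediators. Allwicher, Arnan, Barducci and Nardecchia [9] developed the partial-wave analysis of Yukawa theories used here, and applied it to box models with fixed field content. Box models were studied in Refs. [10, 11], and Ref. [12] computed their Wilson coefficients for arbitrary field content. For the muon $g-2$, the unitarity limits of Ref. [13] grow with the number of fields. We know of no earlier unitarity limit on the masses in $b\to s\ell\ell$ box models that is uniform in the field content.

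We obtain such a limit here. The $J=1$ amplitudes for annihilation of SM fermions into new particles add coherently over all mediators, and they contain the same matrices as the box diagram. The $J=1/2$ wave and weak isospin then sharpen the bound.

The paper is organized as follows. Section II defines the models, and Section III gives their unitarity constraints. The mass bounds are derived in Section IV. Section V contains our conclusions, and Appendix A treats the remaining partial waves.

## II. The SESM and Its Extensions

The SESM contains vectorlike doublets $Q'$ and $L'$, a complex singlet $\Phi_S$ and a scalar doublet $\Phi_D$. As in the scans of Ref. [6], we omit its couplings to right-handed quarks:

$$\mathcal L\supset\lambda_i^Q\,\overline{Q'}Q_i\Phi_S+\lambda_i^L\,\overline{L'}L_i\Phi_S+\lambda_i^E\,\overline{L'}E_i\widetilde\Phi_D+\text{h.c.}\tag{1}$$

More generally, let $F$ and $S$ be column vectors of finitely many Dirac fermions and complex scalars, in any SM representations. Following Ref. [12], we take

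$$\mathcal L\supset\Big(\sqrt{16\pi}\sum_f\overline F\,y_f\,S\,f-\overline F_L\mathcal MF_R+\text{h.c.}\Big)-S^\dagger\mathcal M_S^2S.\tag{2}$$

Here $f$ runs over the Weyl components of the SM fermions, including color, isospin and flavor. The matrices $y_f$ are restricted only by gauge invariance. A left-handed $f$ couples to $F_R$, and a right-handed one to $F_L$.

Every new field carries one unit of a conserved dark number, and Eq. (2) contains all Yukawa couplings of $S$. The Higgs couplings of $F$ and the scalar potential are otherwise arbitrary. The mass matrices include electroweak breaking, so they need only commute with color and electric charge.

The couplings (1) are of this type. Some terms in the SESM potential violate dark number, and we include them in Section IV F.

We denote by $M_0\le M_1\le M_c$ the masses of the lightest new particle, the lightest electrically charged or colored one, and the lightest colored one. The symbol $\|\cdot\|$ is the Hilbert–Schmidt norm.

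## III. The Unitarity Constraint

In the high-energy limit the partial waves are

$$a^J=\frac1{32\pi}\int_{-1}^1d\cos\theta\;d^J_{\mu_i\mu_f}(\theta)\,\mathcal T(\theta).\tag{3}$$

As in Refs. [6, 9], we neglect gauge couplings and require all eigenvalues of the tree-level matrices $a^J$ to lie in $[-\frac12,\frac12]$. The helicity amplitudes are given in Table 2 of Ref. [9]. They are real, and for unit coupling their moduli are as follows.

| Process | Exchange | Modulus |
|---|---|---|
| two fermions → two fermions | scalar | $1$ |
| fermion + scalar, elastic | fermion, $s$ channel | $\cos(\theta/2)$ |
| fermion + scalar, elastic | fermion, crossed channel | $1/\cos(\theta/2)$ |
| fermion pair → scalar pair | fermion | $\cot(\theta/2)$ or $\tan(\theta/2)$ |

In Sections III A and III B, $f$ runs over SM fermions of one chirality, and $F$ means the Weyl components coupled to them.

### A. The $J=0$ and $J=\frac12$ partial waves

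Define the positive matrices

$$(\Gamma_f)_{fg}=\operatorname{Tr}y_f^\dagger y_g,\qquad\Gamma_F=\sum_fy_fy_f^\dagger,\qquad\Gamma_S=\sum_fy_f^\dagger y_f.$$

The states $F\bar S$, $fS$ and $f\bar F$ scatter through $s$-channel exchange of $f$, $F$ and $\bar S$. The first two have $J=\frac12$ and the last has $J=0$. Their nonzero eigenvalues are, up to sign, those of $\Gamma_f/2$, $\Gamma_F/2$ and $\Gamma_S$. Hence

$$\Gamma_f\le1,\qquad\Gamma_F\le1,\qquad2\Gamma_S\le1.\tag{4}$$

### B. The $J=1$ partial wave

A superposition of $f\bar g$, $F\bar F$ and $S\bar S$ states is a triple of matrices $v=(c,Z,X)$, with $\|v\|^2=\|c\|^2+\|Z\|^2+\|X\|^2$. Exchange of $S$, $F$ and $f$, respectively, connects the three sectors through the maps

$$\Phi_1(c)=\sum_{f,g}c_{fg}\,y_fy_g^\dagger,\qquad\Phi_2(c)=\sum_{f,g}c_{fg}\,y_g^\dagger y_f,\qquad\Phi_3(Z)=\sum_fy_f^\dagger Zy_f.$$

Each map preserves positivity. The $J=1$ angular integral is $1$ for $\Phi_1$ and $\sqrt2$ for the other two. The three signs can be made equal by changing the signs of the sectors. Thus $a^1=\pm\mathcal A/2$, and for Hermitian triples unitarity requires

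$$\langle v,\mathcal Av\rangle=2\operatorname{Tr}Z\Phi_1(c)+2\sqrt2\operatorname{Tr}X\Phi_2(c)+2\sqrt2\operatorname{Tr}X\Phi_3(Z)\le\|v\|^2.\tag{5}$$

Equations (4) and (5) are necessary in every model of Section II. Higgs Yukawa couplings and couplings of the opposite chirality connect these states only to other states. Quartics act only on scalar pairs with $J=0$, and trilinear terms vanish at high energy. The matrix elements used above are therefore unchanged.

If these $y_f$ are the only couplings, Appendix A shows that Eqs. (4) and (5) are also sufficient for all $J$. It also shows that Eq. (5) need only be tested on triples invariant under the symmetries of the couplings.

Suppose in particular that $f$, $F$ and $S$ each form one irreducible multiplet. Then $(g_1,g_2,g_3)=(\Gamma_f,\Gamma_F,2\Gamma_S)$ are numbers. On invariant triples $\mathcal A$ has zero diagonal and off-diagonal entries $\sqrt{g_ig_j}$, so the complete conditions are

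$$g_i\le1,\qquad\sum_{i=1}^3\frac{g_i}{1+g_i}\le1.\tag{6}$$

### C. The constraints in the SESM

Let $\rho_A=\sum_i|\lambda_i^A|^2$ and $\hat\rho_A=\rho_A/16\pi$ for $A=Q,L,E$. We neglect the SM Yukawa couplings, which can only shrink the allowed region. In the massless limit the couplings of $\Phi_S$ and those of $\Phi_D$ share no field, so the two sectors are independent.

In the singlet sector, Eq. (4) reduces to $12\hat\rho_Q+4\hat\rho_L\le1$. On invariant triples, Eq. (5) becomes

$$\frac{24\hat\rho_Q^2}{1-\hat\rho_Q}+\frac{8\hat\rho_L^2}{1-\hat\rho_L}\le1.$$

This follows from the first condition, because $2x/(1-x)\le1$ for $x\le\frac14$. In the doublet sector, Eq. (6) applies with $g=(2,1,2)\hat\rho_E$. The exact region is therefore

$$3\rho_Q+\rho_L\le4\pi,\qquad\rho_E\le4\pi(\sqrt5-1).\tag{7}$$

Both inequalities are applications of the method of Ref. [9]. The second lowers the limit on $|\lambda_2^E|$ in Ref. [6] from 5.01 to 3.94.

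Table I tests the first inequality on the benchmarks of Ref. [6]. Only points 1, 8 and 9 pass, although four of the failures are below 3%. The couplings used there to estimate the maximal masses give 26.3, more than twice the limit.

**Table I.** Benchmarks of Ref. [6]. The limit is $4\pi=12.57$.

| Point | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
| $3\rho_Q+\rho_L$ | 11.2 | 12.9 | 14.1 | 12.8 | 16.1 | 15.1 | 12.8 | 11.6 | 12.1 | 12.8 |

## IV. The $B$ Physics Anomalies

### A. The box contribution

We write

$$\mathcal H_{\rm eff}=(\bar s\gamma_\mu P_Lb)\,\bar\ell\gamma^\mu\big(C^L_{sb}P_L+C^R_{sb}P_R\big)\ell+\text{h.c.}$$

In the usual normalization $|C^{L,R}_{sb}|=\mathcal N\,|\Delta C_9\mp\Delta C_{10}|$, where

$$\mathcal N=\frac{4G_F}{\sqrt2}\frac{\alpha}{4\pi}|V_{tb}V_{ts}^*|=(35.15\ \text{TeV})^{-2}$$

for $\alpha=1/133$ and $|V_{tb}V_{ts}^*|=0.041$. All coefficients are averaged over a chosen set of $n$ lepton flavors. Thus $n=1$ covers any shift in the muon channel, and $n=2$ covers a shift common to $e$ and $\mu$.

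Let $t$ be the squared Euclidean loop momentum, and set

$$D_S=(t+\mathcal M_S^2)^{-1},\qquad D_F=(t+\mathcal M^\dagger\mathcal M)^{-1},\qquad K=\mathcal MD_F.$$

For a unit combination $q$ of left-handed down-type flavors, define

$$X_q(t)=\sum_{\rm colors}y_q^\dagger D_Fy_q,\qquad Z_q(t)=\sum_{\rm colors}y_qD_Sy_q^\dagger.$$

Define $X_e(t),Z_e(t)$ and $X_R(t),Z_R(t)$ in the same way, summing over the $n$ left-handed and right-handed charged leptons. In $X_R(t)$ the fermion mass matrix is $\mathcal M\mathcal M^\dagger$. Without the argument $t$, these symbols denote the same sums with the propagators omitted.

In matrix form, the two box topologies of Ref. [12] give

$$C^L_{qq}=\frac4{3n}\int_0^\infty t^2dt\,\Big\{\operatorname{Tr}[X_q(t)D_SX_e(t)D_S]+\operatorname{Tr}[Z_q(t)D_FZ_e(t)D_F]\Big\},\tag{8}$$

$$C^R_{qq}=\frac4{3n}\int_0^\infty dt\,\Big\{t^2\operatorname{Tr}[X_q(t)D_SX_R(t)D_S]+2t\operatorname{Tr}[Z_R(t)KZ_q(t)K^\dagger]\Big\}.\tag{9}$$

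The factor 4 is $(16\pi)^2/64\pi^2$, and $1/3n$ averages over colors and lepton flavors.

Every trace is nonnegative, so $C^L$ and $C^R$ are positive matrices in quark flavor. An off-diagonal entry of a positive matrix is at most half its largest eigenvalue. Hence

$$|C^{L,R}_{sb}|\le\tfrac12\max_qC^{L,R}_{qq}.\tag{10}$$

### B. The unitarity constraint on the box couplings

Take $c$ diagonal and nonnegative, with $\operatorname{Tr}c^2=1$. Put

$$Z=\Phi_1(c),\qquad X=\Phi_2(c),\qquad T=\sum_f\operatorname{Tr}\big(y_f^\dagger Zy_fX\big).$$

Inserting $v=(c,Z,\sqrt2X)$ in Eq. (5) gives

$$\|Z\|^2+2\|X\|^2+4T\le1.\tag{11}$$

We choose $c$ to be supported on $3+n$ weak doublets, labeled by $m$. Both components $i=1,2$ of a doublet have the same weight $c_m$. The weight is $c_q=1/\sqrt{12}$ for each color of the doublet containing $q$, and $c_e=1/\sqrt{4n}$ for each lepton doublet. By the Cauchy–Schwarz inequality and Eq. (4), the sum $\sigma=\sum_mc_m$ satisfies

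$$\sigma^2\le\frac{3+n}2,\qquad\operatorname{Tr}Z\le2\sigma.\tag{12}$$

We now bound $T$ from below. Define

$$Z_m^{ij}=y_{mi}y_{mj}^\dagger,\qquad Z^{ij}=\sum_mc_mZ_m^{ij},\qquad Z_a=\sum_{i,j}(\tau_a)_{ji}Z^{ij},$$

where $\tau_a$ are the Pauli matrices. Under $SU(2)_L$, the matrix $Z$ is invariant and the Hermitian matrices $Z_a$ form a triplet.

For each $m$ we have $X\ge c_m\sum_jy_{mj}^\dagger y_{mj}$. We use this in the terms $f=(m,i)$ of $T$ and drop the other terms, which are nonnegative. We also use the operator Cauchy–Schwarz inequality

$$\sum_mc_mA_mA_m^\dagger\ge\frac1\sigma\Big(\sum_mc_mA_m\Big)\Big(\sum_mc_mA_m\Big)^\dagger.$$

This gives

$$T\ge\sum_{m,i,j}c_m\operatorname{Tr}\big(ZZ_m^{ij}Z_m^{ji}\big)\ge\frac1\sigma\sum_{i,j}\operatorname{Tr}\big(ZZ^{ij}Z^{ji}\big)=\frac{\operatorname{Tr}Z^3+3\operatorname{Tr}(ZZ_3^2)}{2\sigma}.\tag{13}$$

The last step uses $\sum_{i,j}Z^{ij}Z^{ji}=\frac12(Z^2+\sum_aZ_a^2)$ and isospin invariance.

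Work in an eigenbasis of $Z_3$, with eigenvalues $z_k$. Since $Z\pm Z_3\ge0$, the diagonal entries obey $Z_{kk}\ge|z_k|$. By convexity $(Z^3)_{kk}\ge Z_{kk}^3$. Both traces in Eq. (13) are thus at least $\sum_k|z_k|^3$.

Next, $\|Z_3\|^4\le\sum_k|z_k|\cdot\sum_k|z_k|^3$, and $\sum_k|z_k|\le\operatorname{Tr}Z$. With Eq. (12) we find

$$T\ge\frac{\|Z_3\|^4}{\sigma^2}\ge\frac{2\|Z_3\|^4}{3+n}.\tag{14}$$

The box involves only the lower components of the doublets, through

$$Z_\downarrow=c_qZ_q+c_eZ_e=\tfrac12(Z-Z_3),\qquad X_\downarrow=c_qX_q+c_eX_e.$$

Isospin gives $\operatorname{Tr}ZZ_3=0$. The matrix $X$ is the sum of $X_\downarrow$ and a positive matrix of equal norm, so $\|X_\downarrow\|^2\le\|X\|^2/2$. Equations (11) and (14) then yield

$$\begin{aligned}\|Z_\downarrow\|^2+\|X_\downarrow\|^2&\le\tfrac14\big(\|Z\|^2+2\|X\|^2+\|Z_3\|^2\big)\\&\le\frac14\Big(1+\|Z_3\|^2-\frac{8\|Z_3\|^4}{3+n}\Big)\le\frac{35+n}{128}.\end{aligned}\tag{15}$$

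The right side does not depend on the number of new fields or on their representations.

### C. The mass bounds

Consider the first trace in Eq. (8). All its matrices commute with color and electric charge. It therefore splits into blocks in which the two shared scalar lines have a definite color representation and charge.

In one block, let $m_s$, $m_q$ and $m_e$ be the smallest masses on the shared lines, on the quark side and on the lepton side. Then

$$D_S\le\frac1{t+m_s^2},\qquad X_q(t)\le\frac{X_q}{t+m_q^2},\qquad X_e(t)\le\frac{X_e}{t+m_e^2}.$$

The form $\operatorname{Tr}(AD_SBD_S)$ is monotone in positive $A$ and $B$. It is also an inner product on Hermitian matrices, so $4\langle A,B\rangle\le\langle A+B,A+B\rangle$. Within the block this gives

$$\operatorname{Tr}[X_q(t)D_SX_e(t)D_S]\le\frac{\|X_\downarrow\|^2}{4c_qc_e\,P(t)},\qquad P(t)=(t+m_s^2)^2(t+m_q^2)(t+m_e^2).\tag{16}$$

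The same argument applies to the second trace, with scalars and fermions interchanged.

Every block has $P\ge(t+M_0^2)^4$. It also has $P\ge t^2(t+M_c^2)(t+M_1^2)$. This is clear if the shared lines are colored. If they are not, the quark-side line is colored, and either the shared lines or the lepton-side line is charged.

We sum over blocks, integrate, and use Eqs. (10) and (15) with $4c_qc_e=1/\sqrt{3n}$. This proves our main result.

> **For every model of Section II that satisfies tree-level unitarity, the box contribution obeys**
>
> $$\mathcal N\,|\Delta C_9-\Delta C_{10}|\le\frac{35+n}{64\sqrt{3n}}\;\min\left\{\frac1{3M_0^2},\ \frac{\ln(M_c^2/M_1^2)}{M_c^2-M_1^2}\right\}.\tag{17}$$

The second entry in the braces is at most $1/M_1^2$. The resulting limits on $M_0$ and $M_1$ are listed in Table II. For $n=2$, a unit shift and $M_1\ge100$ GeV, Eq. (17) also gives $M_c<62$ TeV.

**Table II.** Masses in TeV for a unit shift. For a shift of size $\delta$, divide by $\sqrt\delta$. The first three rows refer to $|\Delta C_9-\Delta C_{10}|$ and the last to $|\Delta C_9+\epsilon\Delta C_{10}|$.

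| | $n=1$ | $n=2$ | $n=3$ |
|---|---|---|---|
| Upper limit on $M_0$ | 11.6 | **9.9** | 9.1 |
| $M_0$ reached in Section IV E | 8.2 | **7.6** | 7.4 |
| Upper limit on $M_1$ | 20.1 | 17.1 | 15.7 |
| Upper limit on $M_0$ with $Z$ penguins | 15.0 | 13.0 | 12.0 |

For comparison, the effective-theory formula of Ref. [8] gives a collision energy of about 95 TeV for a unit muonic shift. That result also covers tree-level mediators. Within the present class, the pair threshold $2M_0$ is at most 23.2 TeV.

### D. Right-handed leptons and the $Z$ penguin

A $Z$ penguin gives $\Delta C_9=-\epsilon\Delta C_{10}$, with $\epsilon=1-4\sin^2\theta_W\simeq0.075$ [12]. It drops out of $\Delta C_9+\epsilon\Delta C_{10}$, so this combination is controlled by the two box coefficients. It remains to bound $C^R$.

Apply Eq. (11) with equal weights $1/\sqrt N$ on $N$ fermions of one chirality, so that $\sigma=\sqrt N$. The first two steps of Eq. (13), without isospin indices, give $T\ge\operatorname{Tr}Z^3/\sigma$. Since $\operatorname{Tr}Z\le\sigma$, we have $T\ge\|Z\|^4/N$. Therefore

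$$5\|Z\|^2+4\|X\|^2\le2+3\|Z\|^2-\frac{8\|Z\|^4}N\le\frac{64+9N}{32}.\tag{18}$$

The largest singular value of $K$ is at most $M_0/(t+M_0^2)$ for $t\le M_0^2$, and at most $1/(2\sqrt t)$ otherwise. The second loop integral in Eq. (9) is thus bounded by $(\frac16+\frac14)/M_0^2$, and the first by $1/(3M_0^2)$. Hence

$$C^R_{qq}\le\frac{5\|Z_q\|\|Z_R\|+4\|X_q\|\|X_R\|}{9nM_0^2}.$$

We apply the Cauchy–Schwarz inequality to the numerator. We then use Eq. (18) with $N=3$ for the quarks and $N=n$ for the leptons, noting that the unweighted sums are $\sqrt N$ times $Z$ and $X$. With Eq. (10),

$$|C^R_{sb}|\le\frac{\sqrt{91(64+9n)}}{192\sqrt{3n}\,M_0^2}.$$

Combining this with Eq. (17), the sum of boxes and $Z$ penguins satisfies

$$\mathcal N\,|\Delta C_9+\epsilon\Delta C_{10}|\le\frac{(1-\epsilon)(35+n)+(1+\epsilon)\sqrt{91(64+9n)}}{384\sqrt{3n}\,M_0^2}.\tag{19}$$

This gives the last row of Table II.

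### E. A model near the bound

Take $r$ copies of a fermion $F_k\sim(\mathbf1,\mathbf2,-\frac12)$, a scalar $S_{qk}\sim(\bar{\mathbf3},\mathbf1,-\frac23)$ and $n$ neutral singlets $S_{\ell k}$. Give them a common mass $M$ and the couplings

$$\mathcal L\supset\sqrt{\frac{16\pi}r}\sum_{k=1}^r\overline F_k\Big(\frac{Q_2+Q_3}{\sqrt2}\,S_{qk}+\sum_{\ell=1}^nL_\ell S_{\ell k}\Big)+\text{h.c.},$$

where the quark doublets are in the down-type mass basis.

These couplings have a $U(2)\times U(3+n)\times U(r)$ symmetry, under which the coupled $f$, $F$ and $S$ are each irreducible. We find $g=(1,\,(3+n)/r,\,4/r)$. With the SM Yukawa couplings neglected, Eq. (6) shows that all partial waves are allowed if

$$\frac{3+n}{r+3+n}+\frac4{r+4}\le\frac12.$$

This holds with $r=12,14,15$ for $n=1,2,3$. Equation (8) gives $|C^L_{sb}|=2/(3rM^2)$, which is the second row of Table II. For $n=2$, the best limit that these unitarity conditions can give therefore lies between 7.6 and 9.9 TeV.

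The example tests the bound and is not a fit to other flavor data. It also shows why we have not used $B_s$ mixing. For even $r$, give the $b$ coupling a phase $\pi/4$ in half of the copies and $-\pi/4$ in the rest. The $\Delta B=2$ box then cancels, while $C^L_{sb}$ falls only by a factor $\sqrt2$.

### F. The SESM

For the minimal field content the optimal constant is known exactly, even with the complete scalar potential. Let $D(t)$ and $\Delta(t)$ be the propagators $\langle\Phi_S\Phi_S^*\rangle$ and $\langle\Phi_S\Phi_S\rangle$. The crossed box has the opposite loop momentum on the lepton line, so

$$|C^L_{sb}|=\frac{|\lambda_b^Q\lambda_s^Q|\,|\lambda_\mu^L|^2}{64\pi^2}\int_0^\infty\frac{t^2\,(D^2-|\Delta|^2)\,dt}{(t+M_{Q'}^2)(t+M_{L'}^2)}.$$

The factor $D^2-|\Delta|^2$ is the determinant of a $2\times2$ principal block of the positive scalar propagator. It therefore lies between $0$ and $(t+M_0^2)^{-2}$.

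By Eq. (7), $|\lambda_b^Q\lambda_s^Q||\lambda^L_\mu|^2\le\rho_Q\rho_L/2\le2\pi^2/3$. Thus the muonic box obeys

$$\mathcal N\,|\Delta C_9-\Delta C_{10}|\le\frac1{96}\min\left\{\frac1{3M_0^2},\ \frac{\ln(M_{Q'}^2/M_{L'}^2)}{M_{Q'}^2-M_{L'}^2}\right\}.\tag{20}$$

The constant is attained for $|\lambda_b^Q|^2=|\lambda_s^Q|^2=\pi/3$ and $|\lambda_\mu^L|^2=2\pi$, with no scalar mixing. Equal masses saturate the first entry, and a very light singlet approaches the second. A unit shift requires $M_0\le2.1$ TeV and $\min(M_{Q'},M_{L'})\le3.6$ TeV.

The $2\sigma$ fit region used in Ref. [6] requires $|\Delta C_9-\Delta C_{10}|\ge0.57$. At the masses of 17.5 and 2.4 TeV quoted there, Eq. (20) allows less than 0.18. Over their whole scan range $M_{L'}\ge110$ GeV, the fit region requires $M_{Q'}<15$ TeV.

## V. Discussion and Conclusion

Adding mediators can raise the mass scale of a box explanation of the $b\to s\ell\ell$ anomalies only by a bounded factor. For a unit shift of $C_9-C_{10}$ common to electrons and muons, every model of Section II has a new particle below 9.9 TeV. Unitarity alone cannot lower this limit below 7.6 TeV. For the SESM we have found the exact Yukawa unitarity region and the optimal bound on the box.

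These results combine the usual tree-level unitarity criterion with one-loop matching. We have neglected running, gauge contributions to the partial waves, and the photon penguin, which is of order $e^2$ relative to the Yukawa terms. Higher orders can be sizable when the criterion is saturated. Apart from Section IV F, we have not treated real scalars, Majorana fermions or other couplings that produce crossed boxes. Relic density, meson mixing and collider constraints were not imposed, and they can only lower the allowed masses.

## Appendix A: The Remaining Partial Waves

We show that Eqs. (4) and (5) are sufficient when the only couplings are the $y_f$ of one chirality.

Fermion number and dark number separate the two-particle states. Up to conjugation, those that scatter are:

- the $s$-channel states of Section III A, each of which has only one partial wave;
- the states $f\bar S$, $FS$ and $fF$;
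- the neutral states of Section III B.

Expressing the Wigner functions through derivatives of Legendre polynomials and integrating by parts gives

$$\Big|\int\frac{d^J_{\frac12\frac12}}{\cos\frac\theta2}\Big|=\frac4{2J+1},\qquad\Big|\int d^J_{1,\pm1}\Big|=\frac2{J(J+1)},\qquad\Big|\int d^J_{10}\cot\tfrac\theta2\Big|=\frac2{\sqrt{J(J+1)}},\tag{A1}$$

where each integral is over $\cos\theta$.

### 1. The crossed channels

Let an $f\bar S$ state have unit-normalized coefficients $V_{fa}$, and put $W^A_{fg}=\sum_aV_{fa}(y_g)^*_{Aa}$. The coupling factor in its forward amplitude satisfies

$$\Big|\sum_{A,f,g}W^A_{fg}(W^A_{gf})^*\Big|\le\sum_A\|W^A\|^2\le\lambda_{\max}(\Gamma_S).$$

Hence $|a^J|\le2\lambda_{\max}(\Gamma_S)/(2J+1)\le\frac12$. The $FS$ channel is the same with $f$ and $\bar F$ interchanged.

For $fF$, interchanging the indices $A$ and $a$ gives $|a^J|\le\lambda_{\max}(\Gamma_F)/[J(J+1)]\le\frac12$ for $J\ge1$.

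### 2. The neutral channel

For every $J\ge1$, the operator $a^J$ is built from $\Phi_1,\Phi_2,\Phi_3$ and their adjoints with real coefficients. By Eq. (A1), their moduli are largest at $J=1$. The operator commutes with Hermitian conjugation of the matrices, so its eigenvectors can be taken to be Hermitian triples.

Splitting Hermitian matrices into positive and negative parts gives $|\operatorname{Tr}A\Phi(B)|\le\operatorname{Tr}|A|\,\Phi(|B|)$ for any positive map $\Phi$. With $|v|=(|c|,|Z|,|X|)$, it follows that

$$|\langle v,a^Jv\rangle|\le\tfrac12\langle|v|,\mathcal A|v|\rangle\le\tfrac12\|v\|^2.$$

This proves sufficiency.

The same inequality shows that the largest eigenvalue of $\mathcal A$ has an eigenvector made of positive matrices. Its average over a compact symmetry group of the couplings is an invariant eigenvector. The average is nonzero because it preserves traces. Invariant triples therefore suffice in Eq. (5).
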